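\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Genus $g$ Cantor sets from lattice translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fletcher and Stoertz that $\R^3$ contains a geometrically self-similar Cantor set whose local genus is $2$ at each of its points. The same proof works in every genus $g\geq 1$. The Cantor set is generated by homotheties of a common ratio, obtained by general position, and its genus is computed from the rank of a linking pairing by a single induction.
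\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cantor sets in three-space}

Any Cantor set in $\R^3$ can be written as a nested intersection of finite disjoint unions of handlebodies \cite{Ar}. Such a description is called a \emph{defining sequence}. By a theorem of Bing \cite{Bing}, the handlebodies can all be taken to be balls exactly when the set is \emph{tame}, that is, when a homeomorphism of $\R^3$ moves it into a line. Antoine's necklace \cite{An}, which is built from chains of linked solid tori, is the classical example where this fails.

\subsection{Genus and local genus}

\v{Z}eljko \cite{Z} defined the \emph{genus} of a Cantor set as the least number of handles that suffices in a defining sequence. The \emph{local genus} at a point counts only the handlebodies containing that point. One defining sequence is enough to bound these numbers from above, whereas a lower bound has to deal with all defining sequences at once. Babich \cite{Babich} found Cantor sets that cannot be defined by solid tori. Her slicing disks were later used to prescribe the local genus at one point \cite{Z} and on a countable dense set \cite{GR}.

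\subsection{The main result}

A set is \emph{geometrically self-similar} if it is the attractor of finitely many contracting similarities. Fletcher and Stoertz \cite[Theorem 1.1]{FS} proved that there is a geometrically self-similar Cantor set in $\R^3$ of genus $2$ whose local genus is $2$ everywhere. With Vellis \cite{FSV}, they then obtained examples of every genus. Our aim is a simpler proof of these facts. The theorem of \cite{FS} is the case $g=2$ of the following.

\begin{theorem}\label{thm:main}
For every integer $g\geq 1$ there is a geometrically self-similar Cantor set $X\subset\R^3$ which has genus $g$, and has local genus $g$ at each of its points. The similarities generating $X$ can be taken of the form $x\mapsto p+x/N$, with one integer $N$.
\end{theorem}

We show in fact that no closed connected polyhedral surface of genus less than $g$ separates $X$.

\subsection{Comparison with earlier proofs}

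The closest earlier argument is that of \cite[Section 4]{FSV}, and we take two ideas from it. Neighboring handlebodies should be linked through all $g$ of their handles, which is called complete linking there. A handlebody of smaller genus containing two such neighbors must then contain a short path between them. The device of assembling these paths into curves one level higher is from \cite[Section 5]{FS}, and is in the tradition of the classical arguments for Antoine's necklace; see \cite[Chapter 18]{Moise}.

There are two simplifications. First, in \cite{FS,FSV} the small handlebodies are rotated into place, and their disjointness is checked by distance computations, with separate treatment of corners and junctions. We use a single handlebody whose integer translates are disjoint and which is linked with its translates in the three coordinate directions. It exists by general position, and translated copies of it can follow any graph in the cubical grid, through corners and junctions alike. Second, the arguments with filling disks and fundamental groups are replaced by one application of the Mayer--Vietoris sequence. This treats both sides of a surface at once, so there are no cases, and no question of knotting arises. No result of \cite{FS,FSV} is used.

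The examples in \cite{FS,FSV} are explicit, and were designed so that they could also be realized as Julia sets of uniformly quasiregular maps. Our sets are different ones. We do not estimate the number of similarities, and we do not address that application.

Section \ref{sec:prelim} fixes definitions and lists the textbook facts we need. The set $X$ is built in Section \ref{sec:construction}, and its genus is determined in Section \ref{sec:genus}.

\section{Preliminaries}\label{sec:prelim}

We write $e_1,e_2,e_3$ for the standard basis of $\R^3$. Handlebodies are compact and polyhedral, and a \emph{surface} is a closed connected polyhedral surface in $\R^3$. All homology has coefficients in $\Z/2$.

\subsection{Cantor sets}

\begin{definition}[\cite{Z}]
A \emph{defining sequence} for a Cantor set $E\subset\R^3$ is a sequence $(M_i)$ of finite disjoint unions of handlebodies with $M_{i+1}\subset\interior M_i$ and $\bigcap_i M_i=E$. For $x\in E$, let $M_i^x$ be the component of $M_i$ containing $x$. The \emph{genus} of $E$ and its \emph{local genus} at $x$ are
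\[
g(E)=\inf_{(M_i)}\ \sup_{i,\ y\in E}\ \operatorname{genus}(M_i^y),
\qquad
g_x(E)=\inf_{(M_i)}\ \sup_{i}\ \operatorname{genus}(M_i^x),
\]
where the infima run over all defining sequences for $E$.
\end{definition}

In particular $g_x(E)\leq g(E)$.

\subsection{Linking numbers}

For disjoint sets $A,B\subset\R^3$, the linking number modulo $2$ is a bilinear pairing $\lk:H_1(A)\times H_1(B)\to\Z/2$; see \cite[Section 5.D]{Rolfsen}. It is symmetric, compatible with inclusions, and preserved by invertible affine maps. The linking number of two closed curves vanishes if a plane separates them, is constant while they move disjointly, and changes by $1$ when one passes once transversally through the other.

Let $\lambda(A,B)$ be the rank of this pairing. We say that a subset $A$ of $A'$ \emph{carries} $A'$ if $H_1(A)\to H_1(A')$ is onto. The next two properties are immediate.
\begin{enumerate}
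\item[(L1)] $\lambda(A,B)\leq\dim H_1(B)$.
\item[(L2)] If $A\subset A'$, $B\subset B'$ and $A'\cap B'=\emptyset$, then $\lambda(A,B)\leq\lambda(A',B')$. Equality holds if $A$ carries $A'$ and $B$ carries $B'$.
\end{enumerate}

\subsection{Surfaces and handlebodies}

If $S$ is a surface of genus $h$, then $\R^3\setminus S$ has two components, and each of them has first homology of dimension $h$. Indeed, by Alexander duality \cite[Section 3.3]{Hatcher} the two dimensions are equal and add up to $2h$.

A connected finite polygonal graph $\Gamma\subset\R^3$ with $\dim H_1(\Gamma)=g$ has arbitrarily thin regular neighborhoods \cite[Chapter 3]{RS}. Each is a handlebody of genus $g$ that contains $\Gamma$ in its interior and deformation retracts to $\Gamma$.

\section{Construction of the Cantor set}\label{sec:construction}

Fix $g\geq1$ for the rest of the paper.

\subsection{A graph linked with a translate}

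We start from the familiar fact that a curve with a one-crossing diagram links its own vertical push-off.

\begin{lemma}\label{lem:graph}
There are a connected finite polygonal graph $\Gamma_0$ with $\dim H_1(\Gamma_0)=g$ and a vector $v$ such that $\Gamma_0\cap(\Gamma_0+v)=\emptyset$ and $\lambda(\Gamma_0,\Gamma_0+v)=g$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the skew quadrilateral with successive vertices
\[
(0,0,0),\quad (2,0,0),\quad (1,1,1),\quad (1,-1,1).
\]
Put $\gamma_i=\gamma+2ie_1$ and $\Gamma_0=\gamma_0\cup\dots\cup\gamma_{g-1}$; see Figure \ref{fig:graph}. Consecutive quadrilaterals share one vertex, and the $\gamma_i$ form a basis of $H_1(\Gamma_0)$.

The only pairs of points of $\Gamma_0$ on a common vertical line are the pairs $(2i+1,0,0)$, $(2i+1,0,1)$. So, as $t$ decreases from $2$ to $1/2$, the curves $\gamma_i$ and $\gamma_j+te_3$ stay disjoint if $i\neq j$, and cross once transversally, at $t=1$, if $i=j$. At $t=2$ a plane separates them. Hence $\lk(\gamma_i,\gamma_j+v)=\delta_{ij}$ for $v=e_3/2$.
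\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\foreach \s in {0,2}{
\draw (\s,0)--(\s+0.86,0);
\draw (\s+1.14,0)--(\s+2,0)--(\s+1,1)--(\s+1,-1)--(\s,0);
}
\fill (2,0) circle (2pt);
\end{tikzpicture}
\caption{The graph $\Gamma_0$ for $g=2$, seen from above.}\label{fig:graph}
\end{figure}

\subsection{A lattice of handlebodies}

Linking survives a perturbation of $v$, so one direction of linking provides three.

\begin{lemma}\label{lem:lattice}
There is a handlebody $H$ of genus $g$ whose translates $H+k$, $k\in\Z^3$, are pairwise disjoint, and such that $\lambda(H,H+e_j)=g$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
The graph $\Gamma_0$ meets $\Gamma_0+w$ exactly when $w$ lies in $Z=\{x-y:x,y\in\Gamma_0\}$. This set is a finite union of possibly degenerate parallelograms, so it is compact and has measure zero. Let $V$ be an open ball about $v$ that misses $Z$. By homotopy invariance, $\lambda(\Gamma_0,\Gamma_0+w)=g$ for all $w\in V$.

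For each nonzero $k\in\Z^3$, the map $(v_1,v_2,v_3)\mapsto\sum_j k_jv_j$ is a linear surjection $\R^9\to\R^3$, so the preimage of $Z$ has measure zero. Almost every triple of vectors $v_1,v_2,v_3\in V$ is therefore a basis of $\R^3$ with no nonzero integer combination in $Z$. Choose such a basis, and let $\Gamma$ be the image of $\Gamma_0$ under the linear map sending each $v_j$ to $e_j$. Then $\Gamma$ misses all its nonzero integer translates, and $\lambda(\Gamma,\Gamma+e_j)=g$ for each $j$.

The union of those translates is closed, so it is at positive distance from $\Gamma$. By (L2), any sufficiently thin regular neighborhood $H$ of $\Gamma$ has the required properties.
\end{proof}

\subsection{The Cantor set}

Keep $H$ and $\Gamma$ from the last proof, and choose $R$ with $H\subset[-R,R]^3$. For an integer $N\geq2$, tile $\R^3$ by the closed cubes of side $1/N$ with vertices in $\frac1N\Z^3$. Let $K$ be the union of the cubes that meet $\Gamma$, let $G$ be the $1$-skeleton of $K$, and let $P$ be the set of vertices of $G$. For $p\in P$ define
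\[
\phi_p(x)=p+\frac{x}{N},
\qquad
Q_p=p+\left[-\frac{R+1}{N},\frac{R+1}{N}\right]^3 .
\]
Every point of $Q_p$ is within $\sqrt3\,(R+2)/N$ of $\Gamma$. We fix $N$ so large that $Q_p\subset\interior H$ for all $p\in P$.

\begin{lemma}\label{lem:pieces}
With these choices, the following hold.
\begin{enumerate}[(i)]
\item The handlebodies $\phi_p(H)$, $p\in P$, are pairwise disjoint and lie in $\interior H$.
\item If $[p,q]$ is an edge of $G$, then the cube $Q_p$ contains $[p,q]$, $\phi_p(H)$ and $\phi_q(H)$, and $\lambda(\phi_p(H),\phi_q(H))=g$.
\item The graph $G$ is connected and carries $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions in (i) and (ii) follow from the choice of $R$ and $N$. For $p,q\in P$ we have $\phi_q(H)=\phi_p(H+k)$ with $k=N(q-p)\in\Z^3$, and $k=\pm e_j$ when $[p,q]$ is an edge. So Lemma \ref{lem:lattice} and the symmetry of $\lambda$ give the rest of (i) and (ii).

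The complex $K$ is connected, since each of its cubes meets the connected graph $\Gamma\subset K$. It carries $H$, since $\Gamma\subset K\subset H$ and $\Gamma$ carries $H$. Finally, the $1$-skeleton of a connected cell complex is connected and carries the complex.
\end{proof}

Now set
\[
X_0=H,\qquad X_{n+1}=\bigcup_{p\in P}\phi_p(X_n),\qquad X=\bigcap_{n\geq0}X_n .
\]
By Lemma \ref{lem:pieces}(i), $X_n$ is a disjoint union of copies of $H$ scaled by $N^{-n}$, each containing $|P|\geq 2$ components of $X_{n+1}$ in its interior. Thus $X$ is a Cantor set with defining sequence $(X_n)$, and $g(X)\leq g$. It satisfies $X=\bigcup_p\phi_p(X)$, so it is the attractor of the maps $\phi_p$.

\section{Proving the genus is $g$}\label{sec:genus}

\subsection{Idea of the proof}

A surface that misses $X$ misses all the handlebodies at some level. If its genus is less than $g$, it cannot cut one of these off from a neighbor, even inside a small cube around the pair. Joining neighbors along $G$ then reproduces the homology of their parent in the complement of the surface, and the argument repeats one level higher.

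\subsection{Joining linked sets}

The following is a homological counterpart of the filling disk lemma in \cite[Section 4]{FSV}.

\begin{lemma}\label{lem:join}
Let $S$ be a surface of genus $h$ and let $Q$ be a closed cube. If $A$ and $B$ are disjoint connected subsets of $Q\setminus S$ with $\lambda(A,B)>h$, then they lie in the same component of $Q\setminus S$.
\end{lemma}

\begin{proof}
Let $W$ be the component of $Q\setminus S$ containing $B$, and suppose that $A\subset Q\setminus W$. Triangulate $Q$ so that $Q\cap S$ is a subcomplex. Then $\overline W$ and $Q\setminus W$ are subcomplexes covering $Q$, and their intersection $F=\overline W\setminus W$ lies in $S$. The Mayer--Vietoris sequence
\[
H_1(F)\longrightarrow H_1(\overline W)\oplus H_1(Q\setminus W)\longrightarrow H_1(Q)=0
\]
shows that $F$ carries $Q\setminus W$. Let $U$ be the component of $\R^3\setminus S$ containing $W$. By (L2) and (L1),
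\[
\lambda(A,B)\leq\lambda(Q\setminus W,W)=\lambda(F,W)\leq\lambda(S,U)\leq\dim H_1(U)=h,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Separating surfaces}

\begin{proposition}\label{prop:nosep}
Let $S$ be a surface of genus less than $g$ that is disjoint from $X$. Then some component of $H\setminus S$ contains $X$ and carries $H$.
\end{proposition}

\begin{proof}
By compactness, $S$ misses $X_n$ for some $n$. We use induction on $n$, for all such surfaces at once. If $n=0$, the component is $H$ itself.

Let $n\geq1$. For each $p\in P$, the surface $\phi_p^{-1}(S)$ misses $X_{n-1}$. By the inductive hypothesis, some component $W_p$ of $\phi_p(H)\setminus S$ contains $\phi_p(X)$ and carries $\phi_p(H)$. Pick a point $x_p\in W_p$.

Orient the edges of $G$ arbitrarily, and let $[p,q]$ be one of them. By Lemma \ref{lem:pieces}(ii) and (L2), the sets $W_p$ and $W_q$ lie in $Q_p\setminus S$ and satisfy $\lambda(W_p,W_q)=g$. Lemma \ref{lem:join} therefore provides a path from $x_p$ to $x_q$ in $Q_p\setminus S$. Sending each vertex $p$ to $x_p$, and each edge to the path just found, defines a continuous map $f:G\to H\setminus S$. The edge $[p,q]$ and its image both lie in the convex set $Q_p\subset H$. Hence the straight-line homotopy from $f$ to the inclusion of $G$ stays in $H$.

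By Lemma \ref{lem:pieces}(iii), $f(G)$ is connected and $f_*:H_1(G)\to H_1(H)$ is onto. So $f(G)$ lies in one component $W$ of $H\setminus S$, and $W$ carries $H$. Each $W_p$ is a connected subset of $H\setminus S$ that meets $W$ at $x_p$, and is thus contained in $W$. It follows that $X=\bigcup_p\phi_p(X)\subset W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Cantor set $X$ of Section \ref{sec:construction} is generated by similarities of the stated form, and $g(X)\leq g$. Let $x\in X$, and let $(M_i)$ be any defining sequence for $X$. The nested continua $M_i^x$ intersect in a connected subset of $X$, which must be $\{x\}$. So for large $i$ there is a point $y\in X$ outside $M_i^x$. The surface $\partial M_i^x$ misses $X$ and separates $x$ from $y$.\footnote{If only $M_{i+1}\subset M_i$ is required of a defining sequence, as in \cite[Section 2.1]{FS}, first replace $M_i^x$ by a thin regular neighborhood of it. This is a handlebody of the same genus whose boundary misses $M_i$.} By Proposition \ref{prop:nosep}, its genus is at least $g$. Therefore
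\[
g\leq g_x(X)\leq g(X)\leq g
\]
for every $x\in X$.
\end{proof}

\end{document}
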